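\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}\newcommand{\E}{\mathbb E}\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\mathbb X}\newcommand{\Y}{\mathbb Y}\newcommand{\G}{\mathbb G}
\newcommand{\OO}{\mathbb O}\newcommand{\1}{\mathbf 1}
\newcommand{\bu}{\mathbf u}\newcommand{\bb}{\mathbf b}\newcommand{\bh}{\mathbf h}
\newcommand{\cL}{\mathcal L}\newcommand{\eps}{\varepsilon}
\newcommand{\Spec}{\operatorname{Spec}}\newcommand{\ord}{\operatorname{ord}}

\title{Power-saving density bounds for $K$-point configurations\\ in $\Z^d$ when $d\ge K$}
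\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K\ge3$ and let $\Delta\subset\Z^d$ consist of $K$ affinely independent points. We show that if $d\ge K$, then a set $A\subseteq[N]^d$ without a similar copy of $\Delta$ satisfies
\[
|A|\ll_{\Delta,d}N^{d-c_{\Delta,d}}.
\]
Lott, Magyar and Ponagandla obtained this for $d\ge4K+4$. The only other possible dimension is $d=K-1$. There we prove the same bound for generic simplices when $d\ge9$, and a polylogarithmic bound for all simplices when $d\ge3$. The proof uses similarities that have rank one over the $\ell$-adic integers, an inverse theorem with polynomial bounds, reflection positivity, and induction on scale.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By the theorem of Furstenberg and Katznelson \cite{FK}, a subset of $\Z^d$ of positive density contains a dilated translate of any given finite set. Much sparser sets suffice if the pattern is a simplex and may also be rotated.

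Let $\Delta=\{v_0,\dots,v_{K-1}\}\subseteq\Z^d$ be affinely independent, so that $d\ge K-1$. Points $x_0,\dots,x_{K-1}$ form a \emph{similar copy} of $\Delta$ if $|x_i-x_j|^2=t|v_i-v_j|^2$ for all $i,j$ and some $t>0$. We obtain a power saving whenever $\Delta$ lies in a hyperplane.

\begin{theorem}\label{thm:main}
Let $d\ge K\ge3$, and let $\Delta\subseteq\Z^d$ be the vertex set of a nondegenerate $(K-1)$-simplex. There are $C,c>0$, depending only on $\Delta$ and $d$, such that $|A|\le CN^{d-c}$ for every $A\subseteq[N]^d$ with no similar copy of $\Delta$.
\end{theorem}

Lott, Magyar and Ponagandla \cite{LMP} proved this for $d\ge4K+4$, improving a polylogarithmic bound of Magyar \cite{Magyar} that holds for $d\ge2K+3$. For triangles, Theorem~\ref{thm:main} lowers their threshold from $16$ to $3$. The best bound we know for triangles in $\Z^3$ was the density $\exp(-c(\log N)^{1/600})$ supplied by the corners theorem of \cite{JLLOS}. The range $d\ge K$ is that of Bourgain's simplex theorem in $\R^d$ \cite{Bourgain}. The two corollaries in \cite{LMP}, on the prime lattice and on measurable subsets of $[0,1]^d$, use only the statement of the theorem, so they now hold for $d\ge K$.

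For full-dimensional simplices we have two results.

\begin{theorem}\label{thm:generic}
Let $\Delta\subseteq\Z^d$ be the vertex set of a nondegenerate $d$-simplex with facet normals $\nu_0,\dots,\nu_d$. Suppose that $\det(\nu_i\cdot\nu_j)_{i\in S,j\in T}\ne0$ for some disjoint $S,T\subseteq\{0,\dots,d\}$ of size five. Then the conclusion of Theorem~\ref{thm:main} holds.
\end{theorem}

When $d\ge9$ this covers every simplex outside a proper algebraic subset. Indeed, the Laplacian of any connected graph on $d+1$ vertices is the Gram matrix of suitably scaled facet normals of a real simplex, so the determinant does not vanish identically.

\begin{theorem}\label{thm:log}
Let $d\ge3$, and let $\Delta\subseteq\Z^d$ be the vertex set of any nondegenerate $d$-simplex. Every $A\subseteq[N]^d$ with no similar copy of $\Delta$ satisfies $|A|\ll N^d(\log N)^{-c}$ for some $c=c(\Delta)>0$.
\end{theorem}

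We expect a power saving in Theorem~\ref{thm:log} too, but have not been able to prove it; Section~\ref{sec:outline} explains where the argument stops. Our method says nothing about triangles in $\Z^2$. There the problem concerns a linear equation over $\Z[i]$, and the known bounds are far apart \cite{Korsky}.

The proof owes its architecture to OpenAI's power saving for square differences \cite{OAI1,OAI2}. We take four ideas from that work: a reflection-positive law on tuples of residues, built by marking coordinates; the truncated rational Fourier lift; signed weights that realize a prescribed local law; and a contraction on passing to smaller scales. H\"older inequalities of the type used there go back to Hatami \cite{Hatami} and Conlon and Lee \cite{CL}. Induction on scale and operator norms across cuts are the tools of \cite{LMP}. Our inverse theorem combines the concatenation argument of Kuca \cite{Kuca} and Kravitz, Kuca and Leng \cite{KKL} with the degree lowering of Peluse \cite{Peluse} and Peluse and Prendiville \cite{PP}. Isotropic lines modulo primes were used for planar distance problems in \cite{CMPSY}, and the hypothesis of Theorem~\ref{thm:generic} is an off-diagonal rank condition like Zhao's \cite{Zhao}. We prove everything we need from these papers.

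The main new points are the use of rank-one similarities to turn a sparse system of quadratic equations into a dense hypergraph, a reflection-positive law for that hypergraph, and the interpolation argument that transfers this law to the integers.

\section{Notation and standard definitions}

\begin{itemize}
\item We write $k=K-1$, $[N]=\{1,\dots,N\}$ and $e(x)=e^{2\pi ix}$. For a real vector $\theta$, $\|\theta\|_{\mathbb T}$ is its distance to the integer lattice in the maximum norm.
\item Compact groups carry Haar probability measure, and $\widehat f(\xi)=\E_xf(x)e(-\xi\cdot x)$. A function is \emph{$1$-bounded} if its modulus is at most $1$.
\item The letter $\ell$ denotes a prime. The integer $D$ is the product of all primes below a large threshold depending on $\Delta$, and $\Sigma=\{\infty\}\cup\{\ell:\ell\mid D\}$. We put
\[
\OO=\prod_{\ell\nmid D}\Z_\ell,\qquad \X=\OO^n,\qquad \Z_D=\prod_{\ell\mid D}\Z_\ell,\qquad \Y=(\R/2\Z)^n\times\Z_D^n,
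\]
where $n$ is defined in Section~\ref{sec:family}. The characters of $\X$ are indexed by the $\xi\in(\Q/\Z)^n$ whose order $\ord\xi$ is coprime to $D$. Functions on $\OO$ and $\X$ are always real and locally constant.
\item Implied constants may depend on $\Delta$, $d$ and parameters already fixed, but never on $N$, $A$ or a prime $\ell\nmid D$. Bounds involving $\eps$ hold for every $\eps>0$. An unsubscripted $\rho$ is a small positive constant that may change between occurrences.
\end{itemize}

\section{Outline of the proof}\label{sec:outline}

\subsection{The minor arcs}
We count only the copies produced by one polynomial family of integer similarities (Section~\ref{sec:family}). The entries of this family are linearly independent. An inverse theorem then allows us to replace $\1_A$ by a function built from its Fourier coefficients at rationals of small denominator, with a power-saving error (Section~\ref{sec:minor}). What remains is a counting problem on $\Y\times\X$.

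\subsection{The major arcs}
At a prime $\ell$ we know only that the count is within $\ell^{-\rho}$ of the random one, and these errors are not summable. Following \cite{OAI1}, we would like to place the configuration inside a larger tuple whose law satisfies H\"older's inequality. This requires a dense hypergraph, whereas similar copies are very sparse in $(\F_\ell^n)^K$.

However, if $u,u'\in\Z_\ell^n$ are isotropic, then $y\mapsto\langle u',y\rangle u$ is an $\ell$-adic limit of similarities. It maps the simplex to points $a_iu$ of a line. When $d\ge K$, a tuple $(a_i)$ arises in this way as soon as a certain quadratic form $H(a)$ is a nonzero square modulo $\ell$. That condition defines a quasirandom hypergraph of density about $1/2$, and we build a reflection-positive law on it in Section~\ref{sec:major}.

When $d=K-1$ the condition becomes $H(a)=0$, which is still sparse. We can then conclude only if the local errors are summable, as they are in Theorem~\ref{thm:generic}.

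\subsection{The induction on scale}
We induct on a seminorm of the lift of $A$ that dominates the density. Split $[N]^n$ into boundedly many subcubes. The seminorm, raised to a fixed power, is an average over assignments of subcubes to the slots of the tuple. H\"older's inequality and the induction hypothesis bound every term. Since $A$ has no copy of $\Delta$, one term is smaller by a constant factor, and this closes the induction (Section~\ref{sec:induction}).

\section{A polynomial family of similarities}\label{sec:family}

\subsection{Setup}
Assume $v_0=0$. If $d\ge K$, put $n=K$ and choose a nonzero $v_n\in\Z^d$ orthogonal to $v_1,\dots,v_k$. If $d=k$, put $n=k$. In all three theorems $n\ge3$. Let $G$ be the Gram matrix of $v_1,\dots,v_n$, and write $\langle y,y'\rangle=y^{\mathsf T}Gy'$. Let $e_1,\dots,e_n$ be the standard basis, and put $e_0=0$.

A matrix $g$ is a \emph{similarity} if $g^{\mathsf T}Gg$ is a multiple of $G$. Call $A\subseteq\Z^n$ \emph{free} if it contains no set $\{x+ge_i:0\le i\le k\}$ with $g$ a nonzero integer similarity. If $A$ is free, so is $\{y:z+ry\in A\}$ for $r\ge1$.

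If $A\subseteq[N]^d$ has no similar copy of $\Delta$, then $\{y\in[N]^n:z+\sum y_iv_i\in A\}$ is free for every $z\in\Z^d$. These sets have total size $|A|N^n$, and only $O(N^d)$ of them are nonempty. It therefore suffices to bound the density of free subsets of $[N]^n$.

\subsection{Products of reflections}
Put $m=4n$ and
\[
R_uy=\langle u,u\rangle y-2\langle u,y\rangle u,\qquad h(\bu)=R_{u_1}\cdots R_{u_m}.
\]
Then $h(\bu)$ is a similarity, and its entries are integer forms of degree $2m$. A vector $u\in\Z_\ell^n$ is \emph{primitive} if it is nonzero modulo $\ell$, and \emph{isotropic} if $\langle u,u\rangle=0$. Primitive isotropic vectors exist for $\ell\nmid 2\det G$, by the Chevalley--Warning theorem and Hensel's lemma.

\begin{lemma}\label{lem:family}
\begin{enumerate}
\item[(i)] The entries of $h$ are linearly independent over $\Q$, and over $\F_\ell$ for $\ell\nmid D$.
\item[(ii)] If $\ell\nmid D$ and $u,u'\in\Z_\ell^n$ are primitive and isotropic, then $h(\bu)=\epsilon\,u\langle u',\cdot\rangle$ for some $\bu\in\Z_\ell^{nm}$ and some unit $\epsilon$.
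\item[(iii)] For each $w\in\Sigma$ there is a probability density $\phi_w$ on $\Q_w^{nm}$ under which the law of $h(\bu)$ is right-invariant by an open subgroup of $\mathrm{SO}(G,\Q_w)$. For finite $w$ it is locally constant and supported in $\Z_w^{nm}$. The density $\phi_\infty$ is smooth and supported in $(-1,1)^{nm}$, and on its support $h(\bu)\ne0$ and $|h(\bu)e_i|_\infty\le1/(4K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $R_u=\operatorname{tr}(S)I-2S$ with $S=u\langle u,\cdot\rangle$. The map $S\mapsto\operatorname{tr}(S)I-2S$ is invertible because $n\ne2$. So the $R_u$ span all self-adjoint operators, including $I$. Products of two self-adjoint operators include $\langle u,u'\rangle u\langle u',\cdot\rangle$, and these span all matrices. Hence the entries of any product of at least two factors $R_{u_j}$ are independent over $\Q$, and so modulo all large primes.

(ii) With $u_1=u$ and $u_m=u'$ we have
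$h(\bu)=4\langle u,R_{u_2}\cdots R_{u_{m-1}}u'\rangle\,u\langle u',\cdot\rangle$.
By the proof of (i), the scalar factor is a nonzero polynomial modulo $\ell$. Its degree is bounded, so it takes a unit value.

(iii) If $\langle y,b\rangle=0$, the derivative of $R_{b+\tau y}R_b$ at $\tau=0$ is $2\langle b,b\rangle(y\langle b,\cdot\rangle-b\langle y,\cdot\rangle)$. As $b$ runs over an orthogonal basis $b_1,\dots,b_n$, these operators span the skew-adjoint ones. Rescaling $u_1$ gives the scalar direction. Thus $h$ is a submersion to $\Q_w^\times\,\mathrm{SO}(G,\Q_w)$ at each tuple of non-isotropic vectors that begins $b_1,b_1,\dots,b_n,b_n$.

For finite $w$, take the uniform measure on a small compact open neighbourhood of such an integral tuple. Its image has a locally constant density of compact support, which is invariant by an open subgroup.

For $w=\infty$, the last $2n$ reflections can produce any rotation, by the Cartan--Dieudonn\'e theorem. So for small $\tau>0$, every point of the compact set $[\tau,2\tau]\cdot\mathrm{SO}(G,\R)$ is the image of a point of $(-1,1)^{nm}$ where $h$ is a submersion. Choose a smooth rotation-invariant density on this set and lift it by a partition of unity.
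\end{proof}

\begin{lemma}\label{lem:sublevel}
Let $P$ be a nonzero polynomial over $\R$ or $\Q_\ell$, let $\|P\|$ be the largest absolute value of a coefficient, and let $z$ be uniform in the unit ball of the maximum norm. Then $\PP(|P(z)|\le\delta\|P\|)\ll\delta^\rho$. The constants depend only on the degree and the number of variables.
\end{lemma}

\begin{proof}
Suppose $P$ has one variable and degree $s$. If the sublevel set has measure $\beta$, it contains $s+1$ points at mutual distances $\gg\beta$, and Lagrange interpolation gives $1\ll\delta\beta^{-s}$. In general write $P=\sum_jP_j(z')z_r^j$ and choose $j$ with $\|P_j\|=\|P\|$. By induction $|P_j(z')|>\delta^{1/2}\|P\|$ outside a set of measure $O(\delta^\rho)$. For the remaining $z'$, apply the one-variable bound.
\end{proof}

\subsection{The places in $\Sigma$}
Choose independently a uniform $t\in\Y$, uniform $\lambda_0,\dots,\lambda_k\in(0,1]\times\Z_D$, and $\bu$ with density $\phi=\prod_{w\in\Sigma}\phi_w$. For the rest of the paper,
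\begin{equation}\label{eq:ti}
t_i=t+(\lambda_0+\dots+\lambda_k)h(\bu)e_i\in\Y\qquad(0\le i\le k).
\end{equation}
Let $\Y_0=(0,1]^n\times\Z_D^n$. With probability at least $4^{-n}$ all the $t_i$ lie in $\Y_0$, since this happens when the real part of $t$ is in $(1/4,3/4]^n$.

A \emph{cell of level $j$} is the product of a grid cube $D^{-j}(a+(0,1]^n)$, $a\in\Z^n$, and a coset of $D^j\Z_D^n$. A character $\xi$ of $\Y$ has components $\xi_\infty\in(\frac12\Z)^n$ and $\xi_\ell\in(\Q_\ell/\Z_\ell)^n$. Let $|\xi|$ be the largest of $|\xi_\infty|_\infty$ and the orders of the $\xi_\ell$.

We need two estimates. First, for $w\in\Sigma$, a nonzero matrix $\Xi$ over $\Q_w$, and the standard character $e_w$,
\begin{equation}\label{eq:baddecay}
\E_\bu\big|\E_{\lambda_i}e_w(\lambda_i\,\Xi\cdot h(\bu))\big|\ll\E_\bu\min\big(1,|\Xi\cdot h(\bu)|_w^{-1}\big)\ll|\Xi|_w^{-\rho},
\end{equation}
by Lemmas~\ref{lem:family}(i) and \ref{lem:sublevel}. Second, if a Hilbert-valued function $\Phi$ on $\Y$ has mean zero on every cell of level $j$, then
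\begin{equation}\label{eq:low}
\sum_{|\xi|\le2^{j/2}}\|\widehat\Phi(\xi)\|^2\ll2^{-j}\|\Phi\|_2^2.
\end{equation}
Indeed, a function $\Psi$ with spectrum in $\{|\xi|\le2^{j/2}\}$ is $D^j\Z_D^n$-invariant. By Poincar\'e's inequality it is within $O(2^{j/2}D^{-j}\|\Psi\|_2)$ in $L^2$ of its cell averages. Now use duality.

\begin{lemma}\label{lem:circle}
Suppose $n=K$. Let $\Phi$ and $\Psi$ take values in a Hilbert space, and let $\Phi$ have mean zero on every cell of level $j$. Then for each $i$,
\[
\big|\E\big\langle\Phi(t_i),\Psi((t_a)_{a\ne i})\big\rangle\big|\ll2^{-\rho j}\|\Phi\|_2\sup\|\Psi\|.
\]
\end{lemma}

\begin{proof}
Fix $i'\ne i$ and put $y=e_i-e_{i'}$. The vectors $e_a-e_{i'}$ with $a\ne i$ span a space of dimension $n-2$ that does not contain $y$. So there is a rational skew-adjoint operator $B$ that annihilates them and has $By\ne0$. Let $\gamma_\tau=\exp(\tau B)$, with $\tau$ uniform in a small ball about $0$ at each place of $\Sigma$.

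Write $h=h(\bu)$ and $\lambda=\sum\lambda_a$. Replacing $h$ by $h\gamma_\tau$ while keeping $t_{i'}$ fixed preserves the joint law, and it moves only $t_i$. By Cauchy--Schwarz and Plancherel in $t_{i'}$, it suffices to bound
\[
\sum_\xi\|\widehat\Phi(\xi)\|^2\,\E_{\lambda,h}\big|\E_\tau e(\lambda\,\xi\cdot h\gamma_\tau y)\big|^2.
\]
The multiplier is a product over $w\in\Sigma$ of numbers in $[0,1]$. We have $|\gamma_\tau y-\gamma_{\tau'}y|_w\asymp|\tau-\tau'|_w$. Expanding the square and using \eqref{eq:baddecay}, the factor at $w$ is $\ll\E(|\xi_w||\tau-\tau'|_w)^{-\rho}\ll|\xi_w|^{-\rho}$. So the multiplier is $O(|\xi|^{-\rho})$, and \eqref{eq:low} handles the low frequencies.
\end{proof}

\section{The minor arcs}\label{sec:minor}

\subsection{An inverse theorem}
Let $\G$ be a compact metrizable abelian group and $I$ a finite set with $|I|\ge2$. Let $\omega$ be a random parameter, and let $y^{(i)}\in\G^I$ $(i\in I)$ be random vectors that are independent given $\omega$. Put $y=\sum_iy^{(i)}$. With $x\in\G$ uniform and independent of these, define
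\[
\Lambda((f_j))=\E\prod_{j\in I}f_j(x+y_j).
\]
Let $\Spec_\delta$ be the set of $\xi\in\widehat\G^I$ such that
\[
\sum_j\xi_j=0\qquad\text{and}\qquad\max_i\E_\omega\big|\E[e(\xi\cdot y^{(i)})\mid\omega]\big|\ge\delta.
\]

\begin{proposition}\label{prop:inverse}
Suppose that $B\ge2$ and $|\Spec_\delta|\le(B/\delta)^{C_0}$ for all $0<\delta\le1$. The following holds for every $p$ that is sufficiently large in terms of $|I|$ and $C_0$. If $\|f_i\|_p\le1$ for all $i$, and some $j$ satisfies $|\widehat f_j(\xi_j)|\le\delta$ for all $\xi\in\Spec_\delta$, then $|\Lambda((f_i))|\ll_{|I|}B\delta^{1/p}$.
\end{proposition}

The proof is in Appendix~\ref{app:inverse}. We fix an even $p$ large enough for all applications.

Let $V$ be a finite set. A random $y\in\X^V$ with independent $\ell$-adic components is \emph{spread} if
\begin{equation}\label{eq:spread}
\PP\Big(\sum_{\sigma\in V}\xi_\sigma\cdot y_\sigma\equiv0\bmod\ell^j\Big)\ll\ell^{-\rho j}
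\end{equation}
for all $\ell\nmid D$, all $j\ge1$, and all $\xi\in(\Z^n)^V$ with $\sum\xi_\sigma=0$ and $\xi\not\equiv0\bmod\ell$.

\begin{cor}\label{cor:spread}
Let $y$ be spread, and let $x\in\X$ and $\lambda\in\OO$ be uniform and independent of $y$ and of each other. Suppose $\|F_\sigma\|_p\le X$ for all $\sigma$, where $X\ge1$. If one $F_\sigma$ has $|\widehat F_\sigma(\xi)|\le1/Q$ whenever $\ord\xi\le Q$, then
\[
\E\prod_\sigma F_\sigma(x+\lambda y_\sigma)\ll X^{|V|}Q^{-\rho_1}.
\]
The constants, including $\rho_1>0$, depend only on $n$, $|V|$, $p$ and the constants in \eqref{eq:spread}.
\end{cor}

\begin{proof}
Take $\omega=y$ and $y^{(i)}=\lambda_iy$ with independent uniform $\lambda_i$. For $\xi$ of order $q$, the quantity defining $\Spec_\delta$ is $\PP(\xi\cdot y=0)\ll q^{\eps-\rho}$. So $\Spec_\delta$ consists of tuples of order $O(\delta^{-2/\rho})$. Apply Proposition~\ref{prop:inverse} with $\delta$ a large multiple of $Q^{-\rho/2}$.
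\end{proof}

\subsection{Fourier lifts}
The \emph{lift} of $A\subseteq[N]^n$ is the function
\[
\cL_QA(x)=N^{-n}\sum_{z\in A}\ \sum_{\ord\xi\le Q}e(\xi\cdot(x-z))\qquad(x\in\X).
\]
Its mean is $|A|/N^n$. The following bound, in the spirit of \cite{IW}, is proved in Appendix~\ref{app:arith}.

\begin{lemma}\label{lem:moment}
If $N\ge Q^{n+4}$, then $\|\cL_QA\|_p\ll Q^\eps$.
\end{lemma}

Map $\Z^n$ to $\Y$ by $\iota(z)=(z/N,z)$. For $t\in\Y$, let $F_j^Q(t)$ be $D^{2jn}$ times the lift of the set of $z\in A$ for which $\iota(z)$ lies in the level-$j$ cell of $t$. It vanishes for $t\notin\Y_0$. Averaging $F_{j+1}^Q$ over cells of level $j$ gives $F_j^Q$, and averaging $F_j^Q$ over $\Y_0$ gives $\cL_QA$.

\begin{lemma}\label{lem:inherit}
Let $A$ be free, $t\in\Y_0$, $b\in\X$, $(r,D)=1$, and $N'=\lfloor N/(rD^{2j})\rfloor\ge1$. There are a free set $A'\subseteq[N']^n$ and an integer point $z_0\equiv b\bmod r$ with the following property. The Fourier coefficient of $x\mapsto F_j^Q(t)(z_0+rD^jx)$ at any $\xi$ of order at most $Q/r$ is
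\[
N'^{-n}\sum_{z\in A'}e(-\xi\cdot z)+O(1/N').
\]
In particular, $\|F_j^Q(t)\|_p\ll Q^\eps$ if $N/D^{2j}\ge2Q^{n+4}$.
\end{lemma}

\begin{proof}
The points of $[N]^n$ in the cell that are congruent to $b$ modulo $r$ form a cube $z_0+rD^j[N']^n$, apart from $O(N'^{n-1})$ exceptions. Let $A'=\{z\in[N']^n:z_0+rD^jz\in A\}$. The characters $\theta$ of $\X$ with $rD^j\theta=\xi$ form a coset of $r^{-1}\Z^n/\Z^n$, and all have order at most $Q$. Summing over them detects $z\equiv z_0\bmod r$ with weight $r^n$, which gives the formula. For the last assertion take $r=1$ and use Lemma~\ref{lem:moment}.
\end{proof}

\subsection{Passing to the lift}
Put $L=N^{1/(2m+1)}$, let $N$ be large, and let $s\le L^{1/2}$ be coprime to $D$. Fix residue classes modulo $s$ for integer variables $\lambda_0,\dots,\lambda_k$ and $\bu$. Choose each $\lambda_i\in(0,L]$ uniformly in its class, and choose $\bu$ in its class with probability proportional to $\phi(\bu/L,\bu)$. On $\G=(\Z/2N\Z)^n$ define
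\begin{equation}\label{eq:intform}
\Lambda(f_0,\dots,f_k)=\E\prod_{i=0}^kf_i\big(z+(\lambda_0+\dots+\lambda_k)h(\bu)e_i\big).
\end{equation}
The displacements have size at most $N/4$, so there is no wrap-around for functions supported on $[N]^n$. Hence $\Lambda(\1_A,\dots,\1_A)=0$ when $A$ is free.

We use Weyl's inequality in several variables, which is the abelian case of \cite[Theorem 8.6]{GT} on a cube. It says that if $P$ is a real polynomial of degree at most $a$ and $|\E_{z\in[M]^r}e(P(z))|\ge\delta$, then some $1\le q\le(2/\delta)^C$ satisfies $\|q\alpha\|_{\mathbb T}\le(2/\delta)^CM^{-a}$ for all coefficients $\alpha$ of degree $a$. Here $C=C(a,r)$.

\begin{lemma}\label{lem:weyl}
For the form \eqref{eq:intform}, with $\omega=\bu$, every $\xi\in\Spec_\delta$ satisfies $\|q\xi\|_{\mathbb T}\le X/N$ for some $1\le q\le X$, where $X=(C_1s/\delta)^{C_1}$ and $C_1$ is a constant. Hence Proposition~\ref{prop:inverse} applies with $B\ll s$.
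\end{lemma}

\begin{proof}
Put $P(\bu)=\sum_j\xi_j\cdot h(\bu)e_j$. Suppose $\E_\bu|\E_{\lambda_i}e(\lambda_iP(\bu))|\ge\delta$, and let $M\asymp L/s$ be the number of values of $\lambda_i$. Each value of $\bu$ has probability $O(M^{-nm})$, and the values are covered by $O(s^{nm})$ cubes of side $M$. Averaging uniformly over one of these cubes, we get
\[
\E_\bu\E_{a,a'\in[M]}e(s(a-a')P(\bu))\gg\delta^2s^{-nm}.
\]
The phase has degree $2m+1$, and $L^{2m+1}=N$. Weyl's inequality gives the required approximation for the coefficients of $P$. By Lemma~\ref{lem:family}(i), a fixed nonzero multiple of each coordinate of $\xi_1,\dots,\xi_k$ is a fixed integer combination of those coefficients; also $\xi_0=-\sum_{j\ge1}\xi_j$. Finally, only $(2X)^{O(1)}$ tuples in $\widehat\G^K$ admit such an approximation.
\end{proof}

Fix $\kappa_1>0$ sufficiently small in terms of $n$ and $D$, and put
\[
Q_1=N^{\kappa_1},\qquad J=\lfloor\log_2Q_1\rfloor.
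\]
Thus $D^J=Q_1^{O(1)}$, and we may assume that every factor $Q_1^{O(1)}$ below is at most $L^{1/2}$.

\begin{proposition}[Minor arc estimate]\label{prop:minor}
There is $\rho_2>0$ with the following property. Let $A\subseteq[N]^n$ be free. Let $(x,\lambda,\bu)$ be uniform in $\X\times\OO\times\OO^{nm}$ and independent of the $t_i$. If $\mathcal C$ is a residue class of $(x,\lambda,\bu)$ to a modulus $s\le Q_1^{\rho_2}$ coprime to $D$, then
\begin{equation}\label{eq:minor}
\E\,\1_{\mathcal C}\prod_{i=0}^kF_J^{Q_1}(t_i)\big(x+\lambda h(\bu)e_i\big)\ll Q_1^{-\rho_2}.
\end{equation}
\end{proposition}

\begin{proof}
Write $\lambda$ as a sum of $K$ independent uniform variables $\lambda_i$, and condition on their classes and the class of $\bu$ modulo $s$. Let $\Lambda$ be the corresponding form \eqref{eq:intform}. On $[N]^n$ put $f=\1_A$ and $f^\sharp(z)=F_J^{Q_1}(\iota z)(z)$, and let $\psi$ be the indicator of the prescribed class of $x$. Extend all three by zero.

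The conditional expectation to be estimated equals $\Lambda(\psi f^\sharp,f^\sharp,\dots,f^\sharp)+O(Q_1^{O(1)}/L)$. To see this, expand each lift into $Q_1^{O(1)}$ products of a character and the indicator of a cell. In each resulting term, split all variables into residue classes to a common modulus of size $Q_1^{O(1)}$. The real conditions confine $z/N$ to a box whose volume is a Lipschitz function of the $\lambda_i/L$ and $\bu/L$. So what is left is a Riemann sum. In the same way Lemma~\ref{lem:inherit} gives $\|f^\sharp\|_p\ll Q_1^\eps$, since $p$ is even.

Take $\delta=Q_1^{-1/(5C_1)}$ and $s\le1/\delta$, so that $X\ll Q_1^{2/5}$ in Lemma~\ref{lem:weyl}. We claim that the Fourier coefficients of $f-f^\sharp$ and of $\psi(f-f^\sharp)$ at coordinates of elements of $\Spec_\delta$ are at most $\delta$. After expanding $\psi$ in characters, it suffices to consider
\[
N^{-n}\sum_{z\in[N]^n}(f-f^\sharp)(z)e(-(\xi+\xi'+\beta)\cdot z).
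\]
Here $\xi$ has order at most $Q_1$ and coprime to $D$, $\xi'$ has order dividing $D^J$, and $|\beta|_\infty\le X/N$. On each cell of level $J$, the factor $e(-(\xi'+\beta)\cdot z)$ varies by $O(X/Q_1)$. By the definition of $f^\sharp$, the sum of $(f-f^\sharp)(z)e(-\xi\cdot z)$ over a cell is $O(Q_1^{O(1)}N^{n-1})$. So the displayed quantity is $O(Q_1^{-1/2})$, which proves the claim.

Now telescope and apply Proposition~\ref{prop:inverse}. Since $\Lambda(\psi f,f,\dots,f)=0$, we obtain $\Lambda(\psi f^\sharp,f^\sharp,\dots,f^\sharp)\ll sQ_1^\eps\delta^{1/p}$. This gives \eqref{eq:minor} for small $\rho_2$.
\end{proof}

\section{The major arcs}\label{sec:major}

\subsection{Local models}
We first list the properties that the induction requires. Let $V$ be a finite set of \emph{slots}, of even size, with distinguished slots $\sigma_0,\dots,\sigma_k$. Let $\mu=\bigotimes\mu_\ell$ and $\mu^+=\bigotimes\mu_\ell^+$ be probability measures on $\OO^V$. For functions $\varphi_\sigma$ on $\OO$ write $\mu((\varphi_\sigma))=\int\prod_\sigma\varphi_\sigma(a_\sigma)\,d\mu(a)$. The first three properties are these.

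\begin{enumerate}
\item[(M1)] The measure $\mu$ is invariant under $(a_\sigma)\mapsto(b+b'a_\sigma)$ for $b\in\OO$ and $b'\in\OO^\times$. We have $\mu(\varphi,\dots,\varphi)\ge0$. With $\|\varphi\|_\mu:=\mu(\varphi,\dots,\varphi)^{1/|V|}$, we have $|\mu((\varphi_\sigma))|\le\prod\|\varphi_\sigma\|_\mu$.
\item[(M2)] For $\mu_\ell^+$-almost every $a$ there is a primitive isotropic $u'\in\Z_\ell^n$, depending measurably on $a$, with $a_{\sigma_i}-a_{\sigma_0}=\langle u',e_i\rangle$ for $1\le i\le k$.
\item[(M3)] If $\zeta\in\Z^V$ is nonzero modulo $\ell$, then $\PP(\zeta\cdot a\equiv0\bmod\ell^j)\ll\ell^{-j/10}$ under both $\mu_\ell$ and $\mu_\ell^+$.
\end{enumerate}

For each $\ell\nmid D$ fix a primitive isotropic $u_\ell^0$. Let $u_\ell=h(\bu)u_\ell^0$, where $\bu\in\Z_\ell^{nm}$ is uniform subject to $h(\bu)$ being invertible modulo $\ell$; this event has probability at least $1/2$. Choose the $u_\ell$ independently and put $u=(u_\ell)\in\X$. With $x\in\X$ and $\lambda\in\OO$ uniform and $a\sim\mu$, all independent, define
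\[
Z((F_\sigma))=\E\prod_\sigma F_\sigma(x+\lambda a_\sigma u),\qquad\|F\|=Z(F,\dots,F)^{1/|V|}.
\]
Define $Z^+$ in the same way with $a\sim\mu^+$.

Applying (M1) for fixed $(x,\lambda,u)$ and then H\"older's inequality gives $|Z((F_\sigma))|\le\prod\|F_\sigma\|$. Expanding a sum shows that $\|\cdot\|_\mu$ and $\|\cdot\|$ are seminorms. They are invariant under translations and unit dilations. Taking all functions but one equal to $1$ gives
\begin{equation}\label{eq:dom}
|\E F|\le\|F\|.
\end{equation}

The vector $(a_\sigma u)_\sigma$ is spread under both laws. Indeed, by (M3), $\zeta=\sum a_\sigma\xi_\sigma$ has $\ell$-adic norm at least $\ell^{-j/2}$ except with probability $O(\ell^{-j/20})$. For such $\zeta$, apply Lemmas~\ref{lem:family}(i) and \ref{lem:sublevel} to the polynomial $\zeta\cdot h(\bu)u_\ell^0$.

From now on $r$ runs over the positive integers coprime to $D$. Put
\[
\|F\|_{(r)}=\big(\E_{b\in\X}\|F(b+r\,\cdot)\|^{|V|}\big)^{1/|V|},\qquad\|F\|_*=\sup_rr^{-1/(10|V|)}\|F\|_{(r)}.
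\]
Note that $\|F\|_{(r)}$ is at most the $L^{|V|}$ norm of $F$.

For $\varphi$ on $\OO$ and $b\in\Z/r\Z$, let $\varphi^{r,b}(a)$ be the average of $\varphi(a')$ over those $a'\equiv b\bmod r$ with $a'_\ell=a_\ell$ for all $\ell\nmid r$. Up to an invertible affine substitution, this is an average of translates of $\varphi(b+r\,\cdot)$. Hence $\|\varphi^{r,b}\|_\mu\le\|\varphi(b+r\,\cdot)\|_\mu$. Taking $\varphi_\sigma(a)=F_\sigma(x+\lambda au)$, we get
\begin{equation}\label{eq:fibre}
\E_{x,\lambda,u}\|\varphi_\sigma^{r,b}\|_\mu^{|V|}\le\|F_\sigma\|_{(r)}^{|V|}.
\end{equation}
For $\bb\in(\Z/r\Z)^V$ define $Z_{r,\bb}((F_\sigma))=\E_{x,\lambda,u}\,\mu((\varphi_\sigma^{r,b_\sigma}))$. By (M1) and \eqref{eq:fibre}, its absolute value is at most $\prod\|F_\sigma\|_{(r)}$. The last two properties are as follows.

\begin{enumerate}
\item[(M4)] We have $Z^+=\sum_rZ^{[r]}$, where $Z^{[1]}=Z$ and $Z^{[r]}=\sum_\bb c_r(\bb)Z_{r,\bb}$. Moreover $\sum_\bb|c_r(\bb)|\le r$ and $|Z^{[r]}((F_\sigma))|\le r^{-4/3}\prod\|F_\sigma\|_{(r)}$.
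\item[(M5)] Let the functions $F_0(t),\dots,F_k(t)$ on $\X$ depend only on the cell of $t\in\Y$ of some level. Suppose that one of them has mean zero in $t$ on every cell of level $j$. Put $F_i(t_i)$ in slot $\sigma_i$ and fixed functions $F_\sigma$ in the other slots. Then, uniformly in $r$ and $\bb$,
\[
\E Z_{r,\bb}\big(F_0(t_0),\dots,F_k(t_k);(F_\sigma)\big)\ll2^{-\rho j}\prod_i\sup_t\|F_i(t)\|_{(r)}\prod_\sigma\|F_\sigma\|_{(r)}.
\]
\end{enumerate}

A \emph{model} is a choice of $V,\mu,\mu^+$ that satisfies (M1)--(M5) for all sufficiently large $D$.

\subsection{A reflection-positive model}

\begin{proposition}\label{prop:model}
If $n=K$, a model exists.
\end{proposition}

In this case $G=G_0\oplus(\gamma)$, where $G_0$ is the Gram matrix of $v_1,\dots,v_k$. Put
\[
H(a_0,\dots,a_k)=-\gamma\,b^{\mathsf T}G_0^{-1}b,\qquad b=(a_i-a_0)_{i=1}^k.
\]
For $a\in\F_\ell^K$, let $E(a)=1$ if $H(a)$ is a nonzero square, and $E(a)=-1$ otherwise.

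\begin{lemma}\label{lem:weil}
Fix a nonempty family of $K$-tuples $\mathbf e$, each consisting of distinct variables, such that no two have the same underlying set. Then $\E_a\prod_{\mathbf e}E(a_{\mathbf e})\ll\ell^{-1/2}$.
\end{lemma}

\begin{proof}
The form $H$ is semidefinite of rank $k\ge2$, so it is irreducible over $\Q$. It involves all its variables. Thus $P=\prod_{\mathbf e}H(a_{\mathbf e})$ is squarefree, and its discriminant in any variable occurring in it is a nonzero polynomial. For all but a proportion $O(1/\ell)$ of the values of the other variables, $P$ is therefore nonconstant and squarefree over $\F_\ell$. Away from the zeros of $P$, the product in the statement is the Legendre symbol of $P$. Apply Weil's bound.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:model}]
\emph{The measures.} Let $W$ be a disjoint union of blocks $W_0,\dots,W_k$, each of size $30$. Put $V=\F_2^W$ and $\sigma_i=\1_{W_i}$. For $U\subseteq W$, let $\mathcal H_U$ be the hypergraph on $\F_2^U$ with ordered edges
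\[
(\tau+\pi_0,\dots,\tau+\pi_k),\qquad\tau\in\F_2^U,\quad0\ne\pi_i\in\F_2^{U\cap W_i}.
\]
Since $K\ge3$, the underlying set of an edge determines $\tau$, by a majority vote in each coordinate. It therefore determines the order too. The hypergraph is translation invariant. For $c\in U$, the edges lying in one of the two halves $\{\sigma_c=0\}$, $\{\sigma_c=1\}$ form a copy of $\mathcal H_{U\setminus c}$.

Give labellings $a:\F_2^U\to\F_\ell$ the density
\[
w_U(a)=\prod_{\mathbf e\in\mathcal H_U}(1+E(a_{\mathbf e})),\qquad 0\le w_U\ll1,
\]
with respect to the uniform measure. Composing labellings with the projection $V\to\F_2^U$ gives a measure $\nu_U$ on $\F_\ell^V$. Its mass is $1+O(\ell^{-1/2})$, by Lemma~\ref{lem:weil}.

Put $\eta=\ell^{-1/10}$, and let $\mu_\ell$ be the normalization of $\sum_U\eta^{|W\setminus U|}\nu_U$. Define $\mu_\ell^+$ in the same way, using only those $U$ that meet every block. The omitted terms have mass $O(\eta^{30})$, so $\mu_\ell^+-\mu_\ell$ has total variation at most $\ell^{-2}$. Extend both measures to $\Z_\ell^V$ by making all higher digits independent and uniform.

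\emph{Property (M1).} Affine invariance is clear. Fix $c\in W$, and identify the two halves of $V$ by flipping the coordinate $c$. Write a labelling as $(a,a')$ accordingly. We claim that the symmetric form $\int\Phi(a)\Phi'(a')\,d\mu_\ell$ is positive semidefinite. By averaging over the higher digits it suffices to work modulo $\ell$.

Pair each $U\ni c$ with $U\setminus c$, and write $w=w_{U\setminus c}$. Regarding $\Phi$ as a function of labellings of $\F_2^{U\setminus c}$, the contribution of this pair is a positive multiple of
\begin{equation}\label{eq:rp}
\E_{a,a'}(w\Phi)(a)M(a,a')(w\Phi)(a')+\eta\,\E_aw(a)\Phi(a)^2.
\end{equation}
Here $M$ is the product of $1+E$ over the edges that meet both halves. Expand $M=1+\sum M_{\mathcal F}$, where $\mathcal F$ runs over nonempty sets of such edges and $M_{\mathcal F}$ is the product of $E$ over $\mathcal F$. The fourth power of the operator norm of $M_{\mathcal F}$ is at most
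\[
\E\,M_{\mathcal F}(a,a')M_{\mathcal F}(\tilde a,a')M_{\mathcal F}(a,\tilde a')M_{\mathcal F}(\tilde a,\tilde a').
\]
Each edge has variables on both sides, so all the tuples in this product have different underlying sets. By Lemma~\ref{lem:weil} the norm is $O(\ell^{-1/8})$. Since $w\ll1$, the first term of \eqref{eq:rp} is at least $-O(\ell^{-1/8})\E w\Phi^2$. The second term dominates this for large $\ell$, which proves the claim.

Tensor products of positive semidefinite forms are positive semidefinite, so the claim holds for $\mu$. In particular $\mu(\varphi,\dots,\varphi)\ge0$. By Cauchy--Schwarz, $\mu((\varphi_\sigma))^2$ is at most the product of the two expressions obtained by copying the functions on one half to the other. Doing this for each $c\in W$ in turn gives the inequality in (M1).

\emph{Property (M2).} If $U$ meets every block, then $(\sigma_0,\dots,\sigma_k)$ projects to an edge of $\mathcal H_U$. So $H=H(a_{\sigma_0},\dots,a_{\sigma_k})$ is the square of a unit, $\mu_\ell^+$-almost surely. Take $u'=(G_0^{-1}b,\sqrt H/\gamma)$.

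\emph{Property (M3).} Modulo $\ell$, each measure is the sum of a measure of bounded density and one of mass $O(\eta)$. The higher digits are uniform. So the probability in question is $O(\eta\ell^{1-j})$.

\emph{Property (M4).} Expand $\bigotimes(\mu_\ell+(\mu_\ell^+-\mu_\ell))$. This gives the required formula, with $r$ squarefree and $\sum_\bb|c_r(\bb)|\le r^{-2}$.

\emph{Property (M5).} Suppose $F_i$ is the function of mean zero, and take $c\in W_i$. The half $V'=\{\sigma_c=1\}$ contains $\sigma_i$ and no other distinguished slot. Integrate the semidefinite form for $c$ over $(x,\lambda,u)$. This expresses $Z_{r,\bb}$ as an inner product $\langle\Phi,\Psi\rangle$, where $\Phi$ is multilinear in the functions on $V'$ and $\Psi$ is multilinear in the others. By (M1) and \eqref{eq:fibre}, $\|\Phi\|\le\prod_{\sigma\in V'}\|F_\sigma\|_{(r)}$, and similarly for $\Psi$. Now $\Phi$ depends only on $t_i$ and has mean zero on cells of level $j$, while $\Psi$ depends only on the other $t_a$. Apply Lemma~\ref{lem:circle}.
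\end{proof}

\subsection{Transfer to the model}
The law defining $Z^+$ is singular at every prime, and Proposition~\ref{prop:minor} allows only small moduli. We bridge the gap with the following lemma, proved in Appendix~\ref{app:arith}.

\begin{lemma}\label{lem:interp}
Let $\alpha$ be a function on the integers in $[1,X]$ with $|\sum_{r\mid s}\alpha(r)|\le1$ for all $s\ge1$. Then $\sum_{r\le R}\alpha(r)\ll X^\eps$, uniformly in $R$.
\end{lemma}

\begin{proposition}[Major arc estimate]\label{prop:major}
Given a model, there are $\kappa\in(0,\kappa_1)$ and $\rho_3>0$ with the following property. If $A\subseteq[N]^n$ is free, $Q=N^\kappa$ and $\bar F=\cL_QA$, then
\begin{equation}\label{eq:major}
\E Z^+\big(F_J^Q(t_0),\dots,F_J^Q(t_k);\bar F,\dots,\bar F\big)\ll N^{-\rho_3}.
\end{equation}
\end{proposition}

\begin{proof}
For $\ell\nmid D$, consider parameters $\pi\in\Z_\ell^M$ consisting of $\bu\in\Z_\ell^{nm}$ and a vector $y_\sigma\in\Z_\ell^n$ for each undistinguished slot. Put $y_{\sigma_i}=h(\bu)e_i$. By (M2) and Lemma~\ref{lem:family}(ii), there is a law $\nu_\ell^\infty$ for $\pi$ under which
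\[
y_\sigma=\epsilon(a_\sigma-a_{\sigma_0})u\qquad\text{for all }\sigma\in V.
\]
Here $(a,u)$ is distributed as in $Z^+$, and $\epsilon$ is a random unit. Since $x$ and $\lambda$ are uniform, these laws give $\E\prod F_\sigma(x+\lambda y_\sigma)=Z^+((F_\sigma))$.

Let $\nu_\ell^i$ agree with $\nu_\ell^\infty$ modulo $\ell^i$ and have uniform higher digits. For $s=\prod\ell^{i_\ell}$, let $\Lambda_s$ be the form $\E\prod F_\sigma(x+\lambda y_\sigma)$ with $\pi\sim\bigotimes_{\ell\nmid D}\nu_\ell^{i_\ell}$.

These laws are spread, uniformly in $s$. We have already checked \eqref{eq:spread} for $\nu_\ell^\infty$. For the Haar measure $\nu_\ell^0$ it follows from Lemmas~\ref{lem:family}(i) and \ref{lem:sublevel}, because $\sum\xi_\sigma\cdot y_\sigma$ is a nonzero polynomial in $\pi$ modulo $\ell$. The law $\nu_\ell^i$ has density at most $\ell^{iM}$. So under it the probability in \eqref{eq:spread} is
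\[
\ll\min\big(\ell^{-\rho\min(i,j)},\ell^{iM-\rho j}\big)\le\ell^{-\rho^2j/(2M)}.
\]

For $Q'\in\{Q,Q_1\}$, define $S_{Q'}$ and its M\"obius transform $\alpha_{Q'}$ by
\[
S_{Q'}(s)=\E\Lambda_s\big(F_J^{Q'}(t_0),\dots,F_J^{Q'}(t_k);\bar F,\dots,\bar F\big)=\sum_{r\mid s}\alpha_{Q'}(r).
\]
On a tuple of characters of order $q$, the form $\Lambda_s$ depends only on $(s,q)$, and it equals $Z^+$ if $q\mid s$. Hence $\alpha_{Q'}$ is supported on $[1,Q'^{|V|}]$. The left side of \eqref{eq:major} is $\sum_{r\le R}\alpha_Q(r)$, where $R=Q^{|V|}$.

The function $F_J^{Q_1}(t)-F_J^Q(t)$ has no frequencies of order at most $Q$. Telescoping, Lemma~\ref{lem:inherit} and Corollary~\ref{cor:spread} give $S_{Q_1}(s)-S_Q(s)\ll Q_1^\eps Q^{-\rho_1}$ for \emph{all} $s$. By Lemma~\ref{lem:interp},
\[
\sum_{r\le R}\alpha_Q(r)=\sum_{r\le R}\alpha_{Q_1}(r)+O(Q_1^\eps Q^{-\rho_1}).
\]

Now let $s\le R$. The law of $\pi$ in $\Lambda_s$ has a density that is periodic modulo $s$ and at most $s^M$. Expand the copies of $\bar F$ into characters and integrate out the undistinguished $y_\sigma$. This writes $S_{Q_1}(s)$ as a combination of the expressions \eqref{eq:minor}, with moduli at most $Q^{2|V|}$ and total coefficient mass $Q^{O(1)}$. If $\kappa/\kappa_1$ is small enough, Proposition~\ref{prop:minor} applies and gives
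\[
\sum_{r\le R}\alpha_{Q_1}(r)\ll Q^{O(1)}Q_1^{-\rho_2}\le Q_1^{-\rho_2/2}.
\]
Finally choose $\eps$ so that $Q_1^\eps\le Q^{\rho_1/2}$.
\end{proof}

\section{Induction on scale}\label{sec:induction}

Together with Proposition~\ref{prop:model}, the following result proves Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:induction}
If a model exists, then free sets $A\subseteq[N]^n$ satisfy $|A|\ll N^{n-c'}$ for some $c'>0$.
\end{proposition}

\begin{proof}
Take $D$ so large that, in addition to the earlier requirements,
\begin{equation}\label{eq:D}
\sum_{r>1,\ (r,D)=1}r^{-6/5}\le4^{-n}/20.
\end{equation}
By \eqref{eq:dom}, it suffices to find $c>0$ and $M\ge1$ such that
\begin{equation}\label{eq:IH}
\|\cL_{N^\kappa}A\|^{|V|}\le MN^{-c}
\end{equation}
for all $N$ and all free $A\subseteq[N]^n$. We choose $c$ first, then a large $N_0$, and then $M$ so that \eqref{eq:IH} holds for $N\le N_0$. Let $N>N_0$, and assume \eqref{eq:IH} for all smaller $N$. Write
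\[
Y=MN^{-c},\qquad Q=N^\kappa,\qquad F_j=F_j^Q,\qquad\bar F=\cL_QA.
\]
All $o(1)$ terms tend to zero as $N_0\to\infty$, uniformly in $M\ge1$.

\emph{Step 1: the subcubes.} We claim that if $c$ is small, then
\begin{equation}\label{eq:star}
\|F_j(t)\|_*^{|V|}\le(1+o(1))D^{2cj}Y\qquad(1\le j\le J,\ t\in\Y).
\end{equation}
Fix $\kappa_2>0$ small in terms of $\kappa,\rho_1,n,|V|$, and require $c<\kappa_2/20$.

Let $r\le N^{\kappa_2}$, $t\in\Y_0$ and $b\in\X$, and take $N',A',z_0$ from Lemma~\ref{lem:inherit}. Then $N^{1/2}\le N'<N$. The function $F'(x)=F_j(t)(z_0+rD^jx)$ has the same seminorm as $F_j(t)(b+r\,\cdot)$. Both $F'$ and $\cL_{N'^\kappa}A'$ have $L^p$ norm $O(r^nN^\eps)$, and their Fourier coefficients of order at most $Q^{1/2}$ agree to within $O(1/N')$. Corollary~\ref{cor:spread} and the induction hypothesis give
\[
\|F'\|^{|V|}\le MN'^{-c}+O(r^{n|V|}N^\eps Q^{-\rho_1/2})\le(1+o(1))(rD^{2j})^cY.
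\]
Since $c<1/10$, this deals with such $r$. For $r>N^{\kappa_2}$ we have $r^{-1/10}\|F_j(t)\|_{(r)}^{|V|}\ll N^{\eps-\kappa_2/10}=o(Y)$. This proves \eqref{eq:star}. As $\bar F$ is an average of the $F_1(t)$, it satisfies the same bound with $j=1$.

\emph{Step 2: descent to a bounded level.} Put
\[
T_j=\E Z^+\big(F_j(t_0),\dots,F_j(t_k);\bar F,\dots,\bar F\big).
\]
If $c<\rho_3$, Proposition~\ref{prop:major} gives $T_J=o(Y)$. The difference $F_{j+1}-F_j$ has mean zero on cells of level $j$. Telescope, and estimate each $Z^{[r]}$ by the better of (M4) and (M5). With \eqref{eq:star} this gives
\[
|T_{j+1}-T_j|\ll D^{2c(j+1)}Y\sum_rr^{1/10}\min\big(r^{-4/3},r2^{-\rho j}\big)\ll D^{2c(j+1)}2^{-\rho j/20}Y.
\]
Require $D^{2c}\le2^{\rho/40}$. Then there is $J_0\ge1$, independent of $c$, $M$ and $N$, such that $|T_{J_0}|\le4^{-n}Y/10$ once $N_0$ is large.

\emph{Step 3: contraction.} There are $D^{2nJ_0}$ cells of level $J_0$ in $\Y_0$. Put $\beta=D^{-2nJ_0|V|}$, and make the final requirement $D^{2cJ_0}\le1+\beta/4$. By \eqref{eq:star}, the function $\bar F$ and all the $F_{J_0}(t)$ satisfy
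\[
\|\cdot\|^{|V|}\le\|\cdot\|_*^{|V|}\le(1+\beta/2)Y.
\]
By (M4) and \eqref{eq:D}, replacing $Z^+$ by $Z$ changes $T_{J_0}$ by at most $4^{-n}Y/10$. Thus
\[
\E Z\big(F_{J_0}(t_0),\dots,F_{J_0}(t_k);\bar F,\dots,\bar F\big)\le4^{-n}Y/5.
\]
The integrand vanishes unless all $t_i\in\Y_0$, an event of probability at least $4^{-n}$. So the integrand is at most $Y/5$ for some choice of cells in $\Y_0$ for the distinguished slots. Since $\bar F$ is the average of $F_{J_0}$ over $\Y_0$, this choice extends to an assignment of cells to all slots for which $Z\le Y/5$.

Now $\|\bar F\|^{|V|}$ is the average of $Z$ over all $1/\beta$ assignments of cells to slots. By H\"older's inequality for $Z$, each term is at most $(1+\beta/2)Y$. Therefore
\[
\|\bar F\|^{|V|}\le(1-\beta)(1+\beta/2)Y+\beta Y/5\le Y,
\]
which is \eqref{eq:IH}.
\end{proof}

\section{Full-dimensional simplices}

In this section $n=k=d$.

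\begin{proof}[Proof of Theorem~\ref{thm:generic}]
By Proposition~\ref{prop:induction}, it suffices to construct a model. Take $|V|=2K$ and let $\mu$ be Haar measure. Then (M1) holds, with $\|\varphi\|_\mu=|\E\varphi|$.

Put $b=(a_{\sigma_i}-a_{\sigma_0})_{i=1}^k$ and $H(a)=b^{\mathsf T}G^{-1}b$. This is the squared length of the gradient of the affine function taking the value $a_{\sigma_i}$ at $v_i$. The matrix of $H$ is therefore the Gram matrix of suitably scaled facet normals. Its $S\times T$ block is invertible modulo every $\ell\nmid D$.

Let $\mu_\ell^+$ be the probability measure whose reduction modulo $\ell^j$ has density
\[
w_j=\varsigma_\ell^{-1}\ell^j\,\1_{\ell^j\mid H(a)}\1_{\ell\nmid b}\qquad(j\ge1).
\]
By Hensel's lemma these densities are compatible, and the normalizing constant $\varsigma_\ell$ does not depend on $j$. Put $w_0=1$. Property (M2) holds with $u'=G^{-1}b$.

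Partition $V$ into two parts containing the slots indexed by $S$ and $T$ respectively. Regard a function of $a$ as a kernel between the corresponding $L^2$ spaces, as in the cut operators of \cite{LMP}. For $\ell\nmid\nu$, the kernel $e(\nu H/\ell^j)$ has norm at most $\ell^{-5j/2}$. Indeed, once the variables outside $S\cup T$ are fixed, it is the Fourier kernel of $(\Z/\ell^j\Z)^5$, up to an invertible substitution and unimodular factors on each side.

The condition $\ell\mid b$ says that all distinguished labels are congruent. So multiplication by $\1_{\ell\mid b}$ keeps only the diagonal blocks of a kernel and does not increase its norm. The kernel $\1_{\ell\mid b}$ itself has norm $\ell^{-K/2}$. Expanding $\1_{\ell^j\mid H}$ in characters, we find that $\varsigma_\ell=1+O(\ell^{-3/2})$ and that $w_j-w_{j-1}$ has norm $O(\ell^{-3j/2})$. For large $\ell$ this is at most $\ell^{-4j/3}$.

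Take $c_r=r^{-|V|}\prod_{\ell^j\|r}(w_j-w_{j-1})$, so that $\sum_\bb|c_r(\bb)|\le\prod_{\ell\mid r}2\le r$. Operator norms multiply under tensor products, so
\[
\Big|\sum_\bb c_r(\bb)\prod_\sigma\E\varphi_\sigma^{r,b_\sigma}\Big|\le r^{-4/3}\prod_\sigma\big(\E_{b\bmod r}|\E\varphi_\sigma^{r,b}|^2\big)^{1/2}.
\]
H\"older's inequality and \eqref{eq:fibre} now give (M4). A Fourier coefficient of $\mu_\ell^+$ of order $\ell^j$ equals that of $w_j-w_{j-1}$, so it is at most $\ell^{-4j/3}$. Orthogonality then bounds the probability in (M3) by $O(\ell^{-j})$.

For (M5), apply Proposition~\ref{prop:inverse} on $\Y$ to the points \eqref{eq:ti}. By \eqref{eq:baddecay}, the elements of $\Spec_\delta$ have coordinates with $|\xi_i|\ll\delta^{-1/\rho}$, so there are $O(\delta^{-O(1)})$ of them. Together with \eqref{eq:low} this gives
\[
\E\prod_{i=0}^kf_i(t_i)\ll2^{-\rho j}\prod_i\|f_i\|_p
\]
for scalar functions, if one $f_i$ has mean zero on cells of level $j$. Without the factor $2^{-\rho j}$, the bound holds with $L^K$ norms by H\"older's inequality. Compose with the projection that removes cell averages, and apply the multilinear Riesz--Thorin theorem. We obtain the bound with $L^{2K}$ norms and a smaller $\rho$. For fixed $(x,\lambda,u)$, the integrand of $Z_{r,\bb}$ is a product of such scalar functions and constants. So H\"older's inequality and \eqref{eq:fibre} give (M5).
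\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
Let $A\subseteq[N]^n$ be free, of density $\alpha$, and use the form \eqref{eq:intform} with $s=1$. It vanishes on $\1_A$ and is $\gg\alpha^K$ on $\alpha\1_{[N]^n}$. Put $g=\1_A-\alpha\1_{[N]^n}$. By telescoping, Proposition~\ref{prop:inverse} and Lemma~\ref{lem:weyl}, we have $|\widehat g(\theta)|\gg\alpha^C$ for some $\theta$ with $\|q\theta\|_{\mathbb T}\ll\alpha^{-C}/N$ and $1\le q\ll\alpha^{-C}$.

Unless $N\ll\alpha^{-O(1)}$, we can tile $[N]^n$, apart from a proportion that is a small multiple of $\alpha^C$, by cubes of step $q$ and side $\gg\alpha^{O(1)}N$. We can also arrange that $e(\theta\cdot z)$ varies by a small multiple of $\alpha^C$ on each cube. Since $g$ has mean zero, the density of $A$ on one cube exceeds $\alpha$ by $\gg\alpha^C$. Rescaling this cube gives another free set. There can be only $O(\alpha^{-C})$ such steps, so $\log N\ll\alpha^{-C}\log(2/\alpha)$.
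\end{proof}

\appendix

\section{Proof of the inverse theorem}\label{app:inverse}

We first treat $1$-bounded functions. A quantity is called \emph{large} if it is at least $(\delta/B)^{O(1)}$, where the exponent depends only on $|I|$ and $C_0$. We show that
\begin{equation}\label{eq:bounded}
|\Lambda((f_i))|\ge\delta\quad\Longrightarrow\quad|\widehat f_j(\xi_j)|\ge\delta'\text{ for some }\xi\in\Spec_{\delta'},
\end{equation}
for each $j$ and some large $\delta'$.

\subsection{Box norms}
Let $z_1,\dots,z_s$ be independent random variables and $F$ a bounded function of them. Take two independent copies of each, and put $\Box F=\prod_{\epsilon\in\{0,1\}^s}\mathcal C^{|\epsilon|}F(z_1^{\epsilon_1},\dots,z_s^{\epsilon_s})$, where $\mathcal C$ is complex conjugation. If $b_a$ is $1$-bounded and does not involve $z_a$, then $s$ applications of Cauchy--Schwarz give
\begin{equation}\label{eq:GCS}
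\Big|\E F\prod_{a=1}^sb_a\Big|^{2^s}\le\E\Box F.
\end{equation}
Further variables may be averaged on both sides.

Write $\partial_hf(x)=f(x+h)\overline{f(x)}$. For probability measures $\nu_a$ on $\G$ put
\[
\|f\|_{\nu_1,\dots,\nu_s}^{2^s}=\E_x\E_{h_a,h_a'\sim\nu_a}\partial_{h_1-h_1'}\cdots\partial_{h_s-h_s'}f(x).
\]
This is $\E\Box F$ for $F=f(x+h_1+\dots+h_s)$. When every $\nu_a$ is Haar measure we get the Gowers norm $U^s$.

Replace $x$ by $x-\sum_iy_i^{(i)}$ in $\Lambda$. Then the factor $f_i$ does not involve $y^{(i)}$, and \eqref{eq:GCS} gives
\[
|\Lambda|\le\E_\omega\|f_j\|_{(\nu_{i,\omega})_{i\ne j}},
\]
where $\nu_{i,\omega}$ is the conditional law of $y_j^{(i)}-y_i^{(i)}$. Apply the hypothesis on $\Spec_\delta$ to tuples supported on $\{i,j\}$ and sum dyadically. For a fixed power of two $T\ge C_0+1$ we get
\begin{equation}\label{eq:specsum}
\sum_{\theta\in\widehat\G}\big(\E_\omega|\widehat\nu_{i,\omega}(\theta)|^2\big)^T\le B^{O(1)}.
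\end{equation}

\subsection{Concatenation}
The next lemma follows the iterative step of \cite{Kuca,KKL}.

\begin{lemma}\label{lem:concat}
If $f$ is $1$-bounded and $\E_\omega\|f\|_{\nu_{1,\omega},\dots,\nu_{s,\omega}}^{2^s}\ge\delta$, then for independent copies $\omega,\omega'$,
\[
\E_{\omega,\omega'}\|f\|_{\nu_{1,\omega}*\nu_{1,\omega'},\ (\nu_{a,\omega},\nu_{a,\omega'})_{a\ge2}}^{2^{2s-1}}\ge\delta^{O_s(1)}.
\]
\end{lemma}

\begin{proof}
Expand the norm as $\E\Box F$, and absorb the second copies of the $h_a$ into $\omega$. Put $z=x+\sum h_a$. The hypothesis becomes
\[
\E f(z)\prod_a\beta_a(z-h_a,h_{\ne a})\ge\delta,
\]
with $1$-bounded functions $\beta_a$ depending on $\omega$. By Cauchy--Schwarz, at the cost of replacing $\delta$ by $\delta^2$, we may take $\beta_1$ to be the conjugate of the conditional expectation of $f\prod_{a\ge2}\beta_a$ given $\omega$, $z-h_1$ and $h_{\ne1}$.

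Apply Cauchy--Schwarz in $z$ to remove $f$. This creates an independent copy $\omega',\tilde h,\tilde\beta$ of the other data. Substitute $z=x+\sum h_a+\sum\tilde h_a$. Now $\beta_a$ does not involve $h_a$, and $\tilde\beta_a$ does not involve $\tilde h_a$. Apply \eqref{eq:GCS} in the $2s-2$ variables $h_a,\tilde h_a$ with $a\ge2$. We get
\[
\E\,(\E_{\tilde h_1}\Box\beta_1)\overline{(\E_{h_1}\Box\tilde\beta_1)}\ge\delta^{O(1)},\qquad\text{hence}\qquad\E\,|\E_{\tilde h_1}\Box\beta_1|^2\ge\delta^{O(1)}.
\]
Expand the square. In the factor $\overline{\beta_1}$ that contains the first copy of every variable, insert the definition of $\beta_1$. This restores $h_1$ and the factor $f(x+\sum h_a+\sum\tilde h_a)$. Every other factor omits the first copy of one of the $2s-2$ variables, or else omits both $h_1$ and the first copy of $\tilde h_1$. Apply \eqref{eq:GCS} once more, treating $(h_1,\tilde h_1)$ as one variable.
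\end{proof}

We claim that if $s$ families $\nu_{a,\omega}$ satisfy \eqref{eq:specsum} and $\E_\omega\|f\|_{\nu_{1,\omega},\dots,\nu_{s,\omega}}^{2^s}$ is large, then a Gowers norm of $f$ of bounded order is large. We induct on $s$.

After $\log_2T$ uses of Lemma~\ref{lem:concat}, the directions are $\nu=\nu_{1,\omega_1}*\dots*\nu_{1,\omega_T}$ and the $\nu_{a,\omega_b}$ with $a\ge2$ and $b\le T$. By \eqref{eq:specsum} and Markov's inequality, we may discard the tuples $(\omega_b)$ for which $\sum_\theta|\widehat\nu(\theta)|^2$ exceeds $(B/\delta)^{O(1)}$.

If $s=1$, then $\|f\|_\nu^2=\sum|\widehat f|^2|\widehat\nu|^2$ shows that $\|f\|_{U^2}$ is large. If $s\ge2$, the norm is an average over $h,h'\sim\nu$ of nonnegative quantities, and $h-h'$ has density at most $\sum|\widehat\nu|^2$. So we may replace $\nu$ by Haar measure. Then, for $b=1,\dots,T$ in turn, apply the case $s-1$ in the variable $\omega_b$ to the function obtained by differencing $f$ in all other directions, and average using Jensen's inequality. This proves the claim.

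Thus if $|\Lambda|$ is large, every $\|f_j\|_{U^s}$ is large, for some bounded $s\ge2$.

\subsection{Degree lowering}
Label $I$ as $\{0,\dots,I_0\}$, with the index of interest labelled $0$. Following \cite{Peluse,PP}, we prove the following by induction on $j$.
\begin{quote}
$P(j)$: If $|\Lambda|$ is large and the $f_i$ with $i>j$ are characters, then $f_1,\dots,f_j$ can be replaced by characters so that $|\Lambda|$ stays large.
\end{quote}
The case $j=0$ is empty. If $f_i=e(\xi_i\cdot x)$ for all $i\ge1$, then $\Lambda=\widehat f_0(\xi_0)\E e(\xi\cdot y)$ with $\xi_0=-\sum_{i\ge1}\xi_i$. If this is large, then $\xi\in\Spec_{\delta'}$ for a large $\delta'$. So $P(I_0)$ gives \eqref{eq:bounded}. Also, $P(j-1)$ confines a character in position $j$, when $|\Lambda|$ is large and the later functions are characters, to a fixed set of size $(B/\delta)^{O(1)}$.

Assume $P(j-1)$, and put $\mathcal D(z)=\E_y\prod_{i\ne j}f_i(z+y_i-y_j)$. Replacing $f_j$ by $\overline{\mathcal D}$ keeps $\Lambda$ large, by Cauchy--Schwarz. Hence $\|\mathcal D\|_{U^s}$ is large.

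Suppose $\|\mathcal D\|_{U^{r+2}}$ is large for some $r\ge1$. By the $U^2$ inverse theorem, there is a set $\mathcal H\subseteq\G^r$ of large measure, and a measurable choice of characters $\theta(\bh)$, such that $|\E_z\partial_\bh\mathcal D(z)e(\theta(\bh)\cdot z)|$ is large for all $\bh\in\mathcal H$. Insert unimodular factors to remove the absolute values, and average over $\mathcal H$. Expand the factor $\mathcal D(z+h_1+\dots+h_r)$ as an average over $y$. Every other copy of $\mathcal D$ omits some $h_a$. So \eqref{eq:GCS} in $h_1,\dots,h_r$ shows that
\[
\Big|\E_{z,y}\,e\Big(\sum_{\epsilon\in\{0,1\}^r}(-1)^{|\epsilon|}\theta(\bh^\epsilon)\cdot z\Big)\prod_{i\ne j}\partial_{\bh^0-\bh^1}f_i(z+y_i-y_j)\Big|
\]
is large for a large proportion of pairs $(\bh^0,\bh^1)$ with every $\bh^\epsilon=(h_1^{\epsilon_1},\dots,h_r^{\epsilon_r})$ in $\mathcal H$.

The differenced characters in positions $i>j$ are constants. By $P(j-1)$, the alternating sum lies in a set of size $(B/\delta)^{O(1)}$. Fix its value and $\bh^1$ by pigeonholing. On a subset of $\mathcal H$ of large measure we then have $\theta(\bh)=\sum_a\theta_a(\bh)$, where $\theta_a$ does not involve $h_a$. By positivity,
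\[
\E_\bh\Big|\E_z\partial_\bh\mathcal D(z)e\Big(\sum_a\theta_a(\bh)\cdot z\Big)\Big|^2=\E_{z,h_0,\bh}\,\partial_{h_0}\partial_\bh\mathcal D(z)\prod_ae(\theta_a(\bh)\cdot h_0)
\]
is large. By \eqref{eq:GCS}, it is at most $\|\mathcal D\|_{U^{r+1}}$.

Repeating this step shows that $\|\mathcal D\|_{U^2}$ is large. So $\mathcal D$ has a large Fourier coefficient, which means that $f_j$ can be replaced by a character. Now $P(j-1)$ gives $P(j)$. This proves \eqref{eq:bounded}, with $\delta'=(\delta/B)^C$, say, where $C\ge2$.

\subsection{Unbounded functions}
Let $p\ge(|I|+1)C$ and let the $f_i$ be as in Proposition~\ref{prop:inverse}. Put $X=\delta^{-1/p}$ and $g_i=f_i\1_{|f_i|\le X}$. Then $\|f_i-g_i\|_{|I|}\le X^{1-p/|I|}\le1/X$, so replacing each $f_i$ by $g_i$ changes $\Lambda$ by at most $|I|/X$. Also $\|f_j-g_j\|_1\le X\delta$. Hence the relevant Fourier coefficients of the $1$-bounded function $g_j/X$ are at most $2\delta$. By \eqref{eq:bounded},
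\[
|\Lambda((g_i))|\le X^{|I|}B(2\delta)^{1/C}\le2B\delta^{1/p}.
\]
This completes the proof of Proposition~\ref{prop:inverse}.\qed

\section{Two arithmetic lemmas}\label{app:arith}

\begin{proof}[Proof of Lemma~\ref{lem:moment}]
Let $F_q$ be the part of the lift with frequencies of order exactly $q$, and put $S=\sum_{q\le Q}F_q^2$. We first show that
\begin{equation}\label{eq:cond}
\E[S\mid x_\ell:\ell\mid s]\ll Q^\eps\qquad(s\le Q^p).
\end{equation}
Write $q=q_1q_2$, where every prime factor of $q_1$ divides $s$ and $(q_2,s)=1$. There are $O(Q^\eps)$ possible values of $q_1$. Fix $q_1$ and the conditioned coordinates. By M\"obius inversion, the Fourier coefficient of $F_{q_1q_2}$ at a frequency $\xi$ of order $q_2$ is a signed sum, over some divisors $q'$ of $q_1$, of
\[
(q'/N)^n\sum_{z\in A,\ z\equiv x\bmod q'}e(-\xi\cdot z).
\]
There are at most $Q^{n+1}$ such frequencies. On the box $\{z\in[N]^n:z\equiv x\bmod q'\}$, distinct ones give characters with normalized inner product $O(Q^3/N)$. So Bessel's inequality holds there with a bounded constant, and \eqref{eq:cond} follows from the divisor bound.

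Expand $S^j$, and apply \eqref{eq:cond} with $s$ the product of the $j$ orders. This gives $\E S^{j+1}\ll Q^\eps\E S^j$, and hence $\E S^{p/2}\ll Q^\eps$.

Let $F_{(r)}$ be the sum of the $F_q$ for which $q\le Q$ has radical $r$. Then $\sum_rF_{(r)}^2\ll Q^\eps S$. We have $\E\prod_{i=1}^pF_{(r_i)}=0$ unless every prime dividing one $r_i$ divides another. In that case we can write $r_i=\prod_{P\ni i}r_P$, where $P$ runs over the subsets of $[p]$ of size at least two. Each variable $r_P$ occurs in at least two factors, so repeated Cauchy--Schwarz gives, pointwise,
\[
\sum_{(r_P)}\prod_{i=1}^p|F_{(r_i)}|\le\prod_{i=1}^p\Big(\sum_{(r_P)_{P\ni i}}F_{(r_i)}^2\Big)^{1/2}\ll Q^\eps S^{p/2}.
\]
Taking expectations completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:interp}]
For an array $\theta=(\theta_{\ell,j})$ put $P(\theta)=\sum_r\alpha(r)\prod_{\ell^j\|r}\theta_{\ell,j}$. Call $\theta$ \emph{monotone} if $1\ge\theta_{\ell,1}\ge\theta_{\ell,2}\ge\dots\ge0$ for each $\ell$. In that case choose a random integer $s$ with independent prime exponents, such that $\PP(\ell^j\mid s)=\theta_{\ell,j}$ whenever $\ell^j\le X$. Then $P(\theta)=\E\sum_{r\mid s}\alpha(r)$, so $|P(\theta)|\le1$.

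Let $\operatorname{Re}z=\eps$. The sequences $(\ell^{-jz})_{j\ge1}$ tend to zero and have total variation $O_\eps(1)$. So this array equals $C_\eps\sum_{a=1}^4i^a\theta^{(a)}$ with monotone $\theta^{(a)}$. The polynomial
\[
(\tau_1,\dots,\tau_4)\mapsto P\Big(\sum_a\tau_a\theta^{(a)}\Big)
\]
is bounded by $1$ on $[0,1/4]^4$. Its degree is at most the largest number of distinct prime factors of an integer up to $X$, which is $o(\log X)$. A polynomial of degree $g$ that is bounded by $1$ on a given interval is at most $O(1)^g$ at a given complex point, by Bernstein's lemma. Applying this in each variable gives
\[
\sum_r\alpha(r)r^{-z}\ll X^\eps\qquad(\operatorname{Re}z=\eps).
\]
By M\"obius inversion, $|\alpha(r)|$ is at most the number of divisors of $r$. We may assume that $R\le X+1$ is half an odd integer. Perron's formula, truncated at height $X^4$, now gives $\sum_{r\le R}\alpha(r)\ll X^{2\eps}\log(2X)$.
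\end{proof}

\end{document}
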